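# Extensive entropy fluctuations of directed polymers in 2+1 dimensions and their crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sample to sample variance $(\Delta S)^2$ of the entropy of a lattice directed polymer is at least proportional to its length $t$, at every temperature, in 1+1 and 2+1 dimensions. In 2+1 dimensions we determine the best constant, $\inf_t(\Delta S)^2/t$, at both ends of the temperature axis. It is of order $T$ at low temperature. For uniform bond energies it is $\exp[-(48\pi+o(1))T^2]$ at high temperature. Below the crossover length the entropy is asymptotically Gaussian, with an explicit variance that starts as $(\ln t)^2$ and not as $\ln t$. An upper bound linear in $t$ at fixed temperature is not proved.

&nbsp;

The directed polymer in a random medium is a basic model of a glassy phase, and its free energy is the height of a KPZ interface [1]. Fisher and Huse [2] argued that its entropy fluctuates like $t^{1/2}$, much more than its free energy. Wang, Havlin and Schwartz [3] studied $\lambda(t)=(\Delta S)^2/t$ numerically. In 2+1 dimensions they found $\lambda\sim T$ at low temperature, and an apparent transition to $(\Delta S)^2\propto\ln t$ at high temperature. They interpreted it as a crossover at a length $\xi\propto\exp[(T/T_0)^\theta]$, with $\theta=2$ or $3$, and proposed $\lambda\propto\ln\xi/\xi$ for long polymers.

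Rigorous work has since dealt with other quantities, mostly for site disorder. The quenched and annealed free energies differ at all temperatures in 1+1 and 2+1 dimensions [4,5], and their gap is known at high temperature [6,7]. Below the crossover the partition function is log-normal [8,9]. A positive gap forces two replicas to overlap extensively [10]. For the continuum polymer, free energies at widely separated temperatures decouple [11]. None of these results bounds $\Delta S$ from below. In this paper we do so for the bond model of [3]. The main observation is that the transition probabilities of the polymer become independent once its partition functions are given.

Paths start at the origin of $\mathbb Z^d$ and make $t$ steps, each equal to one of the $D=2d$ unit vectors. The bond $(v,a)$ leads from $v=(n,x)$ to $v+a=(n+1,x+a)$. Layer $n$ consists of the bonds ending at time $n$. The bond energies $-\omega_e$ are independent, with variance $\sigma^2$ and a density $\rho$ on $[-\frac12,\frac12]$ that is bounded above and below by positive constants. The uniform law of [3] has $\sigma^2=1/12$. We write $\beta=1/T$, $\mathbb E$ for the disorder average, $\mu$ for the Gibbs measure and $\langle\cdot\rangle$ for its average.

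Let $Z_v$ be the partition function from $v$ to time $t$, and let $Z$ be its value at the origin. Under $\mu$ the path is a Markov chain with transition probabilities $p_{v,a}=e^{\beta\omega_{v,a}}Z_{v+a}/Z_v$. It visits $v$ with probability $u_v$, and uses $(v,a)$ with probability $u_{v,a}=u_vp_{v,a}$. The entropy is

$$S=\ln Z-\beta\,\partial_\beta\ln Z=\sum_v u_v\,h(p_v),\qquad h(p)=-\sum_a p_a\ln p_a .\tag{1}$$

Sums over $v$ run over the reachable vertices before time $t$.

Put $\zeta_e=e^{\beta\omega_e}/\mathbb Ee^{\beta\omega}$, $W_t=Z/\mathbb EZ$ and $g_t=-\mathbb E\ln W_t$. By Jensen's inequality $g_t$ is nondecreasing and subadditive. Hence the gap $g=\lim g_t/t$ exists and $g_t\ge gt$. We define

$$\lambda_*(T)=\inf_{t\ge1}\frac{(\Delta S)^2}{t},\qquad \xi=\exp(4\pi T^2/\sigma^2).$$

Positive constants $c,C$ never depend on $t$. Under an assumption $\beta\le\beta_0$ they may depend on $\beta_0$. Our results are the following.

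**(A)** In any dimension, $g>0$ implies $\lambda_*(T)>0$. For $d=1,2$ this holds at every $T>0$.

**(B)** In any dimension, $cT\le\lambda_*(T)\le CT$ for all small $T$.

**(C)** Let $d=2$, and let $t,T\to\infty$ with $\ln t/\ln\xi\to\tau\in(0,1)$. Then $S-\mathbb ES$ converges in law to a centered Gaussian of variance $\Phi(\tau)$, and

$$(\Delta S)^2\to\Phi(\tau)=\sum_{j\ge2}\frac{(j-1)^2}{j}\,\tau^j=\frac{\tau}{(1-\tau)^2}-\frac{2\tau}{1-\tau}-\ln(1-\tau).\tag{2}$$

**(D)** For $d=2$, $\lambda_*(T)=\xi^{-1+o(1)}$ as $T\to\infty$.

All the lower bounds come from one change of variables, similar to the sum and ratio variables of the log-gamma polymer [12]. Fix two directions $a\ne b$. At each vertex put

$$\Sigma_v=Z_v(p_{v,a}+p_{v,b}),\qquad s_v=\frac{p_{v,a}}{p_{v,a}+p_{v,b}},\qquad y_v=\ln\frac{s_v}{1-s_v}.$$

Let $\mathcal G$ be generated by all the $\Sigma_v$ and by the weights of the bonds in the other directions. Induction backward in time shows that $\mathcal G$ determines every $Z_v$. Moreover

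$$\beta\omega_{v,a}=\ln s_v+\ln\frac{\Sigma_v}{Z_{v+a}},\qquad \beta\omega_{v,b}=\ln(1-s_v)+\ln\frac{\Sigma_v}{Z_{v+b}}.\tag{3}$$

The passage to the variables $(\ln\Sigma_v,y_v)$ is triangular in time. At each vertex the Jacobian of $(\beta\omega_{v,a},\beta\omega_{v,b})$ has absolute value 1. Therefore, *given $\mathcal G$, the $y_v$ are independent*, with densities $f_v\propto\rho(\omega_{v,a})\rho(\omega_{v,b})$ read from (3).

Let $S_v$ be the entropy of the polymer started at $v$, and let $\bar S_v=\mathbb E[S_v|\mathcal G]$. Define

$$M_v=h(p_v)+\sum_{a'}p_{v,a'}\bar S_{v+a'}-\bar S_v .$$

Given $\mathcal G$, this is a centered function of $y_v$ alone, while $u_v$ depends only on the $y$'s at earlier times. The sum $\sum_vu_vM_v$ telescopes to $S-\mathbb E[S|\mathcal G]$, and its terms are orthogonal. Thus

$$(\Delta S)^2\ge\sum_v\mathbb E\,u_v^2M_v^2 .\tag{4}$$

The $\bar S_v$ are unknown, but they enter $M_v$ only through an affine function of $s_v$. Indeed $M_v=(p_{v,a}+p_{v,b})\,\phi_v(s_v)$, where the first factor and the function $\phi_v$ are $\mathcal G$-measurable and $\phi_v''(s)=-1/[s(1-s)]$.

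Fix $\epsilon>0$ and put $\delta=\min(1,\beta\epsilon)$. Call $y$ *inner* if both weights in (3) lie in $[-\frac12+\epsilon,\frac12-\epsilon]$. Since $|\partial\omega/\partial y|\le T$, we have $f_v\ge cf_v(y)$ on $[y-\delta,y+\delta]$ for inner $y$. On this window $s$ covers an interval of length at least $c\delta s(1-s)$, and $s(1-s)$ changes by a bounded factor.

A function with $|\phi''|\ge m$ on an interval of length $l$ has mean square at least $cm^2l^4$ there. The mean of $\phi_v^2$ over the window is therefore at least $c\delta^4s^2(1-s)^2$. Integrate this against $f_v(y)$ over inner $y$, and use $(p_{v,a}+p_{v,b})s_v(1-s_v)\ge p_{v,a}p_{v,b}$. Then (4) gives

$$(\Delta S)^2\ge c\,\delta^4\sum_v\mathbb E\Big[u_v^2p_{v,a}^2p_{v,b}^2\,;\ |\omega_{v,a}|,|\omega_{v,b}|\le\tfrac12-\epsilon\Big],\tag{5}$$

with $c$ depending only on $\rho$.

To use (5) we introduce

$$R=\sum_v\mathbb E\,u_v^2,\qquad N=\sum_v\sum_{a\ne b}\mathbb E\,u_v^2p_{v,a}p_{v,b},\qquad Q=\sum_v\sum_{a\ne b}\mathbb E\,u_v^2p_{v,a}^2p_{v,b}^2 .$$

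For two independent replicas, $R$ is the mean number of contacts and $N$ is the mean number of separations. The Cauchy–Schwarz inequality gives $N^2\le D^2RQ$.

Changing the two weights in (5) changes $u_v^2p_{v,a}^2p_{v,b}^2$ by a factor at most $e^{12\beta}$. So for $\beta\le\beta_0$ we may take $\epsilon=\frac14$ and drop the restriction on the weights, which yields

$$(\Delta S)^2\ge c\beta^4Q\ge c\beta^4N^2/R .\tag{6}$$

We next show that, for $\beta\le\beta_0$ and every $t$,

$$g_t\le C\beta^2R.\tag{7}$$

For site disorder a bound of this kind is proved in [10], also by a convexity comparison between layers. We need it for bonds and uniformly in small $\beta$, so we give a proof.

Fix a layer $n$, and let $R_n$ be the contribution of time $n-1$ to $R$. Write

$$W_t=D^{-1}\sum_{x,a}A(x)\,\zeta_{x,a}\,B(x+a),$$

where $A$ and $B$ are the normalized partition functions before and after the layer. Put

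$$Y(a)=\sum_xA(x)B(x+a),\qquad \bar W=D^{-1}\sum_aY(a),\qquad \bar m(a)=\frac{Y(a)}{D\bar W}.$$

Let $m(a)$ be the Gibbs probability that step $n$ equals $a$.

The numbers $\alpha_{x,a}=A(x)B(x+a)/(D\bar W)$ sum to 1, are independent of the layer, and satisfy $\alpha_{x,a}\le e^\beta u_{(n-1,x),a}$. The ratio $W_t/\bar W=\sum\alpha\zeta$ lies in $[e^{-\beta},e^\beta]$. Given the other layers, it has mean 1 and variance at most $C\beta^2\sum\alpha^2$. The same variance bound holds for the sum restricted to one direction. Hence

$$\mathbb E\ln(\bar W/W_t)\le C\beta^2R_n,\qquad \mathbb E\sum_a\big(m(a)-\bar m(a)\big)^2\le C\beta^2R_n .\tag{8}$$

By translation invariance each $Y(a)$ has the law of $W_{t-1}$. Since $g_{t-1}\le g_t$,

$$\mathbb E\,\frac1D\sum_a\ln\frac1{D\bar m(a)}=\mathbb E\ln\bar W+g_{t-1}\le\mathbb E\ln(\bar W/W_t).$$

The left side is a mean relative entropy. Pinsker's inequality and (8) give

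$$\mathbb E\sum_a\big(\bar m(a)-1/D\big)^2\le C\beta^2R_n .\tag{9}$$

Now let $\tilde P$ be the joint law in which the path is a simple random walk and the weights on it are tilted by $\zeta$. The law $\mathbb E\langle\cdot\rangle$ has density $F=1/W_t$ with respect to $\tilde P$, so its relative entropy is $g_t$. Let $\chi_n$ consist of the step $a_n$ and of layer $n$ as seen from the position at time $n-1$. Under $\tilde P$ the $\chi_n$ are independent, and $Y(a_n)$ does not depend on $\chi_n$.

Tensorization of entropy [13, Ch. 4] bounds $g_t$ by $\sum_n\tilde E[F\ln(F/F_n)-F+F_n]$, for any positive $F_n$ not depending on $\chi_n$. Take $F_n=1/Y(a_n)$. Averaging over layer $n$ gives $\mathbb E\langle W_t/Y(a_n)\rangle=1$, and therefore

$$g_t\le\sum_n\mathbb E\Big\langle\ln\frac{Y(a_n)}{W_t}\Big\rangle\le\sum_n\mathbb E\Big[\ln\frac{\bar W}{W_t}+D\sum_a\Big(m(a)-\frac1D\Big)\Big(\bar m(a)-\frac1D\Big)\Big].$$

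The last step uses $\ln(D\bar m)\le D\bar m-1$. By (8) and (9) this proves (7).

Contacts must still be converted into separations, and the obstacle is a long straight stretch. Cut time into blocks of $K\ge2$ steps. Let $J$ be the number of complete blocks whose $K$ steps are all equal. We claim that, for $\beta\le\beta_0$,

$$R\le CKN+K\,\mathbb E\langle J\rangle .\tag{10}$$

A turn at $v$ is a step $a$ followed by a step $b\ne a$. Exchanging the two steps shows that $p_{v,a}p_{v+a,b}\le e^{2\beta}p_{v,b}$. So the mean number of turns that the replicas make together is at most $e^{2\beta}N$. At time $t-1$ every $p_{v,a}$ is at least $e^{-\beta}/D$, so the mean number of contacts at that time is at most $CN$.

Starting from a contact, follow the replicas to the end of the next complete block, or to time $t-1$ if there is none. Either they separate, or they turn together, or that block is straight, or they are in contact at time $t-1$. A straight block is charged at most $K$ times in this way, and each of the other events at most $2K$ times. This proves (10).

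We need two bounds on $J$, both valid at all temperatures:

$$K\,\mathbb E\langle J\rangle\le C\big(g_t+tD^{-K/2}\big),\qquad K\,\mathbb E\langle J\rangle\le C(1+T)\,t\sqrt{\frac{\ln K}{K}} .\tag{11}$$

For the first, a block of the simple random walk is straight with probability $D^{1-K}$. Jensen's inequality gives

$$s\,\mathbb E\langle J\rangle\le\mathbb E\ln\langle e^{sJ}\rangle\le g_t+(t/K)e^sD^{1-K},$$

and we take $s=\frac K2\ln D$.

For the second we may assume $t\ge K$. Let $\mathbf x$ list the positions at the ends of the blocks and at time $t$. It determines $J$, and it takes $\mathcal N$ values, with $\ln\mathcal N\le Ct\ln K/K$. Let $Z[\mathbf x]$ be the weight of the paths with given $\mathbf x$.

The mean of $\ln Z$ is superadditive in the length. Comparison with the greedy path shows that a straight block falls short of the mean for $K$ steps by at least $c\beta K$. Hence

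$$\mathbb E\ln Z[\mathbf x]\le\mathbb E\ln Z-c\beta KJ(\mathbf x).$$

Each layer changes $\ln Z[\mathbf x]$ by at most $\beta$. By the bounded differences inequality [13], its largest deviation from its mean, over all $\mathbf x$, has expectation at most $\beta\sqrt{t\ln\mathcal N}$. Averaging the inequality $\ln Z\le\langle\ln Z[\mathbf x]\rangle+\ln\mathcal N$ gives

$$c\beta K\,\mathbb E\langle J\rangle\le\ln\mathcal N+\beta\sqrt{t\ln\mathcal N},$$

which is the second bound.

Suppose now that $g>0$ at a given temperature. By (7), $R\ge ct$. By the second bound in (11) we can fix $K$ so that $K\,\mathbb E\langle J\rangle\le R/2$ for all $t$. Then (10) gives $N\ge cR$, and (6) gives $(\Delta S)^2\ge ct$. This is the first statement of (A).

The positivity of $g$ is inherited from site disorder. For independent bounded site weights of mean 0 and variance 1, the gap is positive at every temperature for $d=1$ [4]. For $d=2$ it is $\exp[-(\pi+o(1))/\beta^2]$ as $\beta\to0$ [6].

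Put $\bar\zeta_v=D^{-1}\sum_a\zeta_{v,a}$. By exchangeability, the mean of $W_t$ given all the $\bar\zeta_v$ is the partition function with site factors $\bar\zeta_v$. By Jensen's inequality its gap is at most $g$.

These factors are not of the standard exponential form, so we compare once more. Let $X=D^{-1}\sum_a(\omega_{v,a}-\mathbb E\omega)$, with support $[l,r]$ and variance $\sigma^2/D$. Fix $0<\theta<\theta'<1$ and put $\zeta'=e^{\theta\beta X}/\mathbb Ee^{\theta\beta X}$. The centered variables $U=(\bar\zeta-1)/\beta$ and $U'=(\zeta'-1)/\beta$ equal $X$ and $\theta X$, up to uniform errors $O(\beta)$.

For $k\in[\theta'l,\theta'r]$, the difference $\mathbb E(X-k)_+-\mathbb E(\theta X-k)_+$ is continuous and strictly positive. Hence $\mathbb E(U-k)_+\ge\mathbb E(U'-k)_+$ on this interval for small $\beta$. For other $k$ the same inequality follows from Jensen's, because $U'$ takes its values in the interval.

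Thus $\bar\zeta$ dominates $\zeta'$ in the convex order. The logarithm of the partition function is concave in each site factor. So $g$ is at least the standard site gap at inverse temperature $\theta\beta\sigma/\sqrt D$. It follows that $g>0$ for small $\beta$ when $d=1,2$. Letting $\theta\to1$ we obtain

$$g\ge\xi^{-1-o(1)}\qquad(d=2,\ T\to\infty).\tag{12}$$

Finally, $g$ is nondecreasing in $\beta$, by the argument of [14]. Indeed $\partial_\beta g_t=\sum_e\mathbb E[(\omega_*-\omega_e)u_e]$, where $\omega_*=\mathbb E\,\omega\zeta$. Each term is nonnegative, because $u_e/\zeta_e$ decreases with $\omega_e$. This completes (A).

At low temperature the factor $e^{12\beta}$ leading to (6) is too costly. We return to (5) and create near degeneracies by a local modification of the medium, in the manner of van den Berg and Kesten [15].

Call a bond *high* if $\omega_e>\frac12-\eta$. An exponential moment bound, summed over the $D^t$ paths, shows that the largest number of high bonds on a path has mean at most $t\ln(2D)/\ln[1/(\eta\sup\rho)]$. Fix $\eta\in(0,1)$ so that this is at most $t/100$. Using (11), fix $K\ge12/\eta$ so that $\mathbb E\langle J\rangle\le t/(50K)$ for all $T\le1$. Put $\epsilon=1/(100K)$, and let $T\le\epsilon$, so that $\delta=1$.

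Suppose first that $t\ge3K$. Group the blocks into consecutive triples, of which there are at least $t/(6K)$. For a segment $\gamma$ spanning a triple, let $\mu(\gamma)$ be the Gibbs probability of following it. Call $\gamma$ *good* if:

1. its middle block contains a turn;
2. its first and last blocks each contain at least $K/2$ bonds that are not high;
3. $\mu(\gamma)\ge e^{-\beta}$.

Along a sampled path, each of the first two conditions fails on average for at most $t/(50K)$ triples.

For the third, let $e$ be a bond that is not high and has $u_e\le e^{-\beta/2}$. Raising $\omega_e$ above $\frac12-\frac\eta2$ multiplies $u_e$ by at least $\frac12e^{\beta\eta/2}$. The mean number of such bonds on the path is therefore at most $Ce^{-\beta\eta/2}\sum_e\mathbb Eu_e=Ce^{-\beta\eta/2}t$. (A similar estimate appears in [10].) Also, the sampled segment satisfies $\mu(\gamma)<e^{-\beta/2}u_e$ for some $e\in\gamma$ with probability at most $3KD^{3K}e^{-\beta/2}$. Outside these two exceptions, condition 2 implies condition 3. So for small $T$,

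$$\sum_\gamma\mathbb P(\gamma\text{ good})\ge\sum_\gamma\mathbb E\big[\mu(\gamma);\ \gamma\text{ good}\big]\ge\frac t{10K}.\tag{13}$$

Let the first turn in the middle block of $\gamma$ be $v\to v+a\to w$, with $w=v+a+b$. Call it the corner, and call $v\to v+b\to w$ the detour. Resample independently all bonds of the triple that start on $\gamma$ or at $v+b$. With probability at least $cT$ the new weights $\omega'$ have three properties:

- the bonds of $\gamma$ and of the detour lie in $[\frac12-2\epsilon,\frac12-\epsilon]$;
- the sums along the corner and the detour differ by at most $T$;
- the other resampled bonds, which we call low, lie below $-\frac12+\epsilon$.

Assume this, and assume that $\gamma$ was good before resampling. Let $Z^c$ be the new weight of the paths through the corner. We show that the new partition function is at most $CZ^c$.

Put $\Gamma=\sum_{e\in\gamma}(\omega'_e-\omega_e)_+$. The first and last blocks each contribute at least $\frac K2(\eta-2\epsilon)\ge5$ to $\Gamma$. The sum of the weights along a path following $\gamma$ rises by at least $\Gamma-6K\epsilon$. Condition 3 then gives $Z^c\ge Ze^{\beta(\Gamma-1-6K\epsilon)}$.

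A path that misses $\gamma$ at all times up to that of $v$ gains at most $(\Gamma-5)+2+3K\epsilon$, where the 2 allows for the detour. These paths have total new weight at most $Z^c$. The same holds for the paths that miss $\gamma$ at all times from that of $w$ on.

Any other path has a last visit to $\gamma$ at or before $v$, and a first visit at or after $w$. Replace the piece between them by the corresponding piece of $\gamma$. If the piece was the corner or the detour, its Boltzmann weight changes by a factor at most $e$. Otherwise it contained a low bond, and the replacement raises the sum of the weights by at least $1-\epsilon-6K\epsilon>0$. The map is at most $D^{3K}$-to-one.

So the new partition function is at most $(2+eD^{3K})Z^c$. The paths through the detour weigh at least $Z^c/e$. Hence $u_{v,a},u_{v,b}\ge c$ in the new medium, and both weights are inner.

The new medium has the original law, and each $v$ arises from at most $D^{3K}$ segments. Since $u_v^2p_{v,a}^2p_{v,b}^2\ge u_{v,a}^2u_{v,b}^2$, we may sum (5) over $a\ne b$ and use (13) to get $(\Delta S)^2\ge cTt$.

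For $t<3K$, fix a path of $t-1$ steps and two bonds leaving its end. With probability at least $cT$, all these weights lie in $[\frac14,\frac38]$, the last two differ by at most $T$, and all other reachable weights are negative. Both final bonds then have Gibbs probability at least $cD^{-t}$, and (5) gives the same bound.

For the upper bound take $t=1$. Then $S\le Ce^{-\beta G/2}$, where $G$ is the difference between the two largest weights. Since $\mathbb P(G\le s)\le Cs$, we get $\mathbb ES^2\le CT$. This proves (B).

We turn to the crossover (C), with $d=2$. We adapt the factorization of Cosco and Donadini [9] to complex temperatures, so that the derivative in (1) can be taken.

Fix $z_0>1$ with $z_0^2\tau<1$. For complex $|z|\le z_0$ put

$$\eta_e(z)=\frac{e^{z\beta\omega_e}}{\mathbb Ee^{z\beta\omega}}-1=z\beta(\omega_e-\mathbb E\omega)+O(\beta^2).$$

For a set $I$ of layers, let $W_I(z)$ be the random walk average of the product of $1+\eta_e(z)$ over the bonds used in those layers. Write $W(z)$ when all layers are included. By (1), $S$ differs from $\ln W(1)-W'(1)/W(1)$ by a nonrandom constant.

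Two free walks from one site share their $n$th bond with probability

$$r(n)=\frac14\binom{2n-2}{n-1}^2\,16^{1-n}\sim\frac1{4\pi n}.$$

Thus $\beta^2\sigma^2\sum_{n\le t}r(n)\to\tau$. Expanding the products, and writing $\kappa=\mathbb E\,\eta(z)\eta(z')$ and $n_0=0$, we get

$$\mathbb E\,W_I(z)W_I(z')=\sum_{j\ge0}\kappa^j\sum_{\substack{n_1<\dots<n_j\\ n_i\in I}}\ \prod_{i=1}^jr(n_i-n_{i-1}).\tag{14}$$

For $p\ge2$ and complex variables with $\mathbb E[V|U]=0$, one has $\|U+V\|_p^2\le\|U\|_p^2+(p-1)\|V\|_p^2$ [16]. Apply this one bond at a time. The squared $L^p$ norm of any part of the expansion is then bounded by the corresponding part of (14), with $\kappa$ replaced by $\kappa_p=(p-1)\|\eta(z)\|_p^2$.

Fix $p\in(2,4]$ so close to 2 that $\kappa_p\sum_{n\le t}r(n)\le\tau_1<1$ for all $|z|\le z_0$ and all large $t$. Then $W_I(z)$ is bounded in $L^p$. If $n_i=n$, one of the first $i$ increments is at least $n/i$. The terms containing layer $n$ therefore sum to at most $C\beta^2n^{-1}\sum_ii^2\tau_1^{i-1}$. Consequently

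$$\|W_I(z)-W_{I'}(z)\|_p^2\le C\beta^2\sum_{n\in I\setminus I'}\frac1n\qquad(I'\subset I).\tag{15}$$

By Cauchy's formula, such uniform bounds pass to the derivatives at $z=1$.

Let $L$ be the number of bonds shared by two free walks, and let $\kappa_2=\mathbb E|\eta(z)|^2$. The same expansion shows that $(1+\kappa_2)^L$ is bounded in $L^q$ for some $q>1$.

We also need negative moments of $W(1)$, which follow by the method of [17]. The function $\ln W(1)$ is convex in $\omega$, with squared gradient $\beta^2\sum_eu_e^2$. The mean of $W(1)^2\beta^2\sum_eu_e^2$ equals the two-walk average of $\beta^2L(1+\kappa_2)^L$ at $z=1$, and is therefore bounded. With the Paley–Zygmund inequality, this shows that

$$\mathcal K=\Big\{W(1)\ge\tfrac12,\ \beta^2\sum_eu_e^2\le C_0\Big\}$$

has probability at least $c$ for a large constant $C_0$.

The set $\mathcal C=\{W(1)\le\frac12e^{-s}\}$ is convex, and lies at distance at least $s/\sqrt{C_0}$ from $\mathcal K$. Talagrand's inequality [18] states that $\mathbb P(\mathcal C)\,\mathbb P(\mathrm{dist}(\omega,\mathcal C)\ge l)\le e^{-l^2/4}$. Hence $\mathbb P(\mathcal C)\le Ce^{-s^2/4C_0}$, and all negative moments are bounded. By Hölder's inequality, $\ln W(1)-W'(1)/W(1)$ is bounded in $L^{p'}$ for some $p'>2$. It thus suffices to prove convergence in law after some nonrandom centering.

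Fix an integer $k$. Put $t_i=\lfloor t^{i/k}\rfloor$, $I_i=(t_{i-1}\ln t,\,t_i]$ and $V_i=W_{I_i}$, for $1\le i\le k$. The $V_i$ are independent. We claim that, uniformly in $z$,

$$\Big\|W(z)-\prod_{i=1}^kV_i(z)\Big\|_2\to0 .\tag{16}$$

By (15), removing the layers outside $\bigcup I_i$ costs $O(k\beta^2\ln\ln t)\to0$ in squared norm. It remains to split off the last interval repeatedly. So let $I\subset[1,s]$ and $I'\subset(s',t]$, with $s'=\lfloor s\ln t\rfloor$. Then

$$W_{I\cup I'}=\sum_xW_I(x)\,W_{I'}^x,$$

where $W_I(x)$ ends at $(s,x)$ and $W^x_{I'}$ starts there.

Both $W^x_{I'}$ and $W_{I'}$ are averages of the same $L^2$-bounded partition functions started at time $s'$. Hence $\|W^x_{I'}-W_{I'}\|_2\le C\,\delta(x)$, where $\delta(x)$ is the total variation distance at time $s'$ between the free walks from $(s,x)$ and from the origin.

By independence, $\|W_{I\cup I'}-W_IW_{I'}\|_2^2$ is at most $C$ times the two-walk average of $(1+\kappa_2)^L\,\delta(X_s)\,\delta(X'_s)$. The local limit theorem gives $\delta(X_s)\to0$ in probability, and $\delta\le1$. Hölder's inequality now proves (16).

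By (15), $\|V_i(z)-1\|_p^2\le C/k$, with $C$ independent of $k$. In (14), the first time in $I_i$ contributes a factor tending to $zz'\tau/k$. Each later increment contributes a factor tending to $zz'\tau i/k$. The constraint $n_j\le t_i$ does not affect these limits, as one sees by restricting each increment to be at most $t_i/j$. By dominated convergence,

$$\mathbb E\,(V_i(z)-1)(V_i(z')-1)\to\frac{zz'\tau/k}{1-zz'\tau i/k}.\tag{17}$$

Put $\Theta_i=V_i(1)-1-V_i'(1)$. Outside an event of probability $O(k^{1-p/2})$, all $|V_i(1)-1|$ are at most $\frac12$. There $\ln V_i(1)-V_i'(1)/V_i(1)$ equals $\Theta_i$ plus a remainder bounded by $C(|V_i(1)-1|^2+|V_i'(1)|^2)$.

Set the $i$th remainder to zero when $|V_i(1)-1|>\frac12$. The remainders are then independent. By the von Bahr–Esseen inequality [19], their centered sum has $p/2$-th moment $O(k^{1-p/2})$. Likewise $\sum_i\mathbb E|\Theta_i|^p=O(k^{1-p/2})$, which is Lyapunov's condition.

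Let $k\to\infty$ sufficiently slowly with $t$. The sum of the limits (17) tends to $-\ln(1-zz'\tau)$, locally uniformly. So $\sum_i\Theta_i$ is asymptotically Gaussian, with variance

$$(1-\partial_z)(1-\partial_{z'})\big[-\ln(1-zz'\tau)\big]_{z=z'=1}=\Phi(\tau).$$

By (16), its derivative at $z=1$, and the negative moments, the same holds for the centered entropy. This proves (C).

The high temperature form of $\lambda_*$ now follows. Let $\beta$ be small, and let $K$ be the least integer with $D^{-K/2}\le g$. The first bound in (11), together with $gt\le g_t$ and (7), gives

$$K\,\mathbb E\langle J\rangle\le Cg_t\le C\beta^2R\le R/2 .$$

Thus $N\ge cR/K$ by (10). Inserting this in (6) and using (7) again, we find for every $t$

$$\frac{(\Delta S)^2}{t}\ge\frac{c\,\beta^2g}{\ln^2(1/g)}.$$

By (12), $\lambda_*\ge\xi^{-1-o(1)}$. Conversely, (C) at $t=\lfloor\xi^\tau\rfloor$ gives $\lambda_*\le(\Phi(\tau)+o(1))\,\xi^{-\tau}$ for every $\tau<1$. This proves (D). For uniform bond energies it reads

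$$\lambda_*(T)=\exp\big[-(48\pi+o(1))\,T^2\big].\tag{18}$$

These results locate the apparent transition of [3]. Put $T^*(t)=\sigma\sqrt{\ln t/4\pi}$, and let $T=\vartheta T^*(t)$ with $t\to\infty$. For $\vartheta>1$ the variance tends to $\Phi(\vartheta^{-2})$. For $\vartheta<1$ it is at least $t^{1-\vartheta^2-o(1)}$. The threshold is sharp, but it drifts to infinity with $t$. For uniform energies $T^*(1000)\approx0.21$, close to the temperature, about $0.22$, up to which the curves of [3] merge.

They also correct the high temperature description in [3]. The lower bound in (18) excludes $\theta=3$. In (2) the term linear in $\tau$, which leads the free energy variance, cancels. The entropy variance therefore starts as $\tau^2/2\propto T^{-4}(\ln t)^2$.

Two questions remain open here. The upper bounds in (B) and (D) concern the infimum over $t$, so they describe $\lim\lambda(t)$ only if that limit exists and is comparable to the infimum. The prefactor in (18) is also undetermined. Since $\Phi(\tau)\sim(1-\tau)^{-2}$, extrapolating (2) to $t\approx\xi$ suggests $\lambda\asymp(\ln\xi)^2/\xi$ in place of $\ln\xi/\xi$. We leave this as a conjecture.

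&nbsp;

[1] D. A. Huse and C. L. Henley, Phys. Rev. Lett. **54**, 2708 (1985); M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] D. S. Fisher and D. A. Huse, Phys. Rev. B **43**, 10728 (1991).

[3] X.-H. Wang, S. Havlin and M. Schwartz, arXiv:cond-mat/0010291.

[4] F. Comets and V. Vargas, ALEA **2**, 267 (2006).

[5] H. Lacoin, Commun. Math. Phys. **294**, 471 (2010).

[6] Q. Berger and H. Lacoin, Ann. Inst. H. Poincaré Probab. Stat. **53**, 430 (2017).

[7] Q. Berger and S. Nakajima, arXiv:2605.30707, completing a bound of Q. Berger, F. Caravenna and N. Turchi.

[8] F. Caravenna, R. Sun and N. Zygouras, Ann. Appl. Probab. **27**, 3050 (2017). For second moments at two temperatures see also S. Nakajima and M. Nakashima, arXiv:2103.07243.

[9] C. Cosco and A. Donadini, arXiv:2402.14647.

[10] Z. Li, R. Sun, R. Wei and H. Zhang, arXiv:2612.47175.

[11] S. Ganguly, V. Ginsburg and Z. Himwich, arXiv:2607.18194.

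[12] T. Seppäläinen, Ann. Probab. **40**, 19 (2012).

[13] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[14] F. Comets and N. Yoshida, Ann. Probab. **34**, 1746 (2006).

[15] J. van den Berg and H. Kesten, Ann. Appl. Probab. **3**, 56 (1993).

[16] É. Ricard and Q. Xu, Ann. Probab. **44**, 867 (2016).

[17] F. Caravenna, F. L. Toninelli and N. Torri, Ann. Probab. **45**, 2154 (2017).

[18] M. Talagrand, Publ. Math. IHÉS **81**, 73 (1995).

[19] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).
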